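\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\EMPH}[1]{\textbf{\emph{#1}}}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Minimum cycle and homology bases of minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of computing a minimum cycle basis of an $n$-vertex undirected graph that excludes a fixed minor and has polynomially bounded positive integer weights. Planar graphs admit a near-linear time algorithm. For minor-free graphs, and already for graphs on the torus, the best published bound is the $O(n^\omega)$ bound that holds for all sparse graphs, where $\omega$ is the exponent of matrix multiplication.

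We halve this exponent. Our Monte Carlo algorithm runs in $O(n^{\omega/2+\varepsilon})$ time for every $\varepsilon>0$, and hence in $O(n^{1.126})$ time. It returns an oracle that lists any basis cycle in time proportional to its number of edges. The same bound holds for a minimum homology basis of a simplicial complex whose $1$-skeleton is minor-free. We also give a matching conditional lower bound: the rank of any $k\times k$ binary matrix can be read from a minimum cycle basis of an unweighted minor-free graph with $O(k^2)$ vertices. The exponent $\omega/2$ is therefore optimal unless rank can be computed polynomially faster than matrix multiplication.
\end{abstract}

\section{Introduction}

\subsection{Minimum cycle basis}

Let $G$ be a connected undirected graph with $n$ vertices, $m$ edges, and positive edge weights. A \EMPH{cycle} is an edge set in which all degrees are even. Under symmetric difference, the cycles form a vector space over $\Z_2$ of dimension $m-n+1$. A \EMPH{minimum cycle basis} is a basis of this space of least total weight.

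Horton~\cite{Horton} solved the problem in polynomial time by running the greedy algorithm on $O(nm)$ cycles taken from shortest path trees. A long series of improvements, many of them using the support vectors of de Pina~\cite{dePina}, led to the $O(m^\omega)$ time Monte Carlo algorithm of Amaldi et al.~\cite{Amaldi}.

In a planar graph, the problem is dual to computing a Gomory--Hu tree~\cite{HM}. The basis may have quadratic total size, but Borradaile, Sankowski, and Wulff-Nilsen~\cite{BSW} build an oracle for it in near-linear time. Linear time suffices for graphs of treewidth two~\cite{DRS}. Borradaile, Chambers, Fox, and Nayyeri~\cite{BCFN} pointed out that the planar oracle had not been extended to other surfaces, where cycles no longer correspond to dual cuts. They gave a deterministic $O(n^\omega+2^{2g}n^2+m)$ time algorithm for orientable surfaces of genus $g$. Their algorithm relies on homologous isometric cycles never crossing, which fails in the projective plane, and its $n^\omega$ term comes from dense linear algebra on the whole cycle space. We know of no published subquadratic bound for graphs of bounded genus or for minor-free graphs.

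\subsection{Minimum homology basis}

Suppose $G$ is the $1$-skeleton of a simplicial complex. A \EMPH{minimum homology basis} is a lightest set of cycles that forms a basis of the cycle space modulo the boundaries of the triangles. A complex with no triangles gives back the previous problem.

Erickson and Whittlesey~\cite{EW} gave a polynomial time algorithm for surfaces. Borradaile et al.~\cite{BCFN} obtained $O((g+b)^3n\log n+m)$ time for a surface with genus $g$ and $b$ boundary components. Algorithms for general complexes~\cite{Busaryev,DNR} spend matrix multiplication time on matrices whose dimension is at least the number of edges.

\subsection{Our results}

Fix a graph $H$, and let $G$ be $H$-minor-free with positive integer weights bounded by a polynomial in $n$. We compute a minimum cycle basis of $G$, with high probability, in $O(n^{\omega/2+\varepsilon})$ time (Theorem~\ref{thm:main}). Since $\omega\le 9/4$ over every field~\cite{OpenAI,DLSW}, the running time is $O(n^{1.126})$. The output is the list of cycle weights together with a near-linear size structure that reports each cycle in time proportional to its size. The result covers every fixed surface, orientable or not. It extends to minimum homology bases (Theorem~\ref{thm:homology}).

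We then show that an exponent below $\omega/2$ would give an algorithm for the rank of dense binary matrices with exponent below $\omega$ (Theorem~\ref{thm:lower}). In particular, extending the near-linear planar bound to all minor-free graphs would put dense rank in near-quadratic time. The reduction uses apex vertices, so it makes no claim about a fixed surface.

Our algorithm has a metric phase and an algebraic phase. The metric phase takes almost-linear time and lists a near-linear number of cycles among which there is a minimum basis. This phase alone finds, for example, a minimum weight odd cycle in almost-linear time (Theorem~\ref{thm:labels}). We use dense distance graphs~\cite{FR} for the inside and outside of each piece in a recursive decomposition, as in the planar algorithm~\cite{BSW}. The vortices of the graph minor structure theorem destroy the Monge property on which these graphs depend. We show that the shortest paths that touch a vortex can be routed through a few hubs, and that the remaining paths fall into Monge blocks even on non-orientable surfaces. Minimum spanning trees within the blocks then identify the cycles we need.

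The algebraic phase is a form of nested dissection~\cite{LRT,AY}. Nested dissection does not apply directly, because a separator of size $N$ can be crossed by $N^2$ independent shortest paths. We show that about $N$ of these paths suffice once each path is taken modulo the cycles of at most twice its length, and that this error never affects the greedy algorithm. A Gomory--Hu tree of the dual graph lets us compute in the quotient.

Section~\ref{sec:prelims} collects the tools we use, and Section~\ref{sec:pieces} sets up signatures and the recursive decomposition. Section~\ref{sec:basis} gives the overall algorithm in terms of two lemmas, which we prove in Sections~\ref{sec:selecting} and~\ref{sec:encoding}. We treat homology bases in Section~\ref{sec:homology} and the lower bound in Section~\ref{sec:lower}.

\section{Preliminaries}
\label{sec:prelims}

Throughout, $G$ is simple, connected, and $H$-minor-free, so $m=O(n)$. Constants may depend on $H$. The notation $\Ot$ hides powers of $\log n$, and high probability refers to $n$, even when we work in a small subgraph. Running times are expectations; cutting off and restarting makes them worst-case. In the proofs, $\omega$ denotes any constant larger than the exponent of matrix multiplication over $\Z_2$. Thus $\omega>2$, and $n^{1+o(1)}=O(n^{\omega/2})$.

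All linear algebra is over $\Z_2$. The length $|P|$ of a walk $P$ counts edge weights with multiplicity. In a sum, $P$ stands for the set of edges it uses an odd number of times. Let $\cZ_t$ be the span of the cycles of weight at most $t$, and let $\cZ_{<t}$ be the span of those of weight less than $t$. A set of cycles is a minimum cycle basis exactly when, for every $t$, its members of weight $t$ form a basis of $\cZ_t/\cZ_{<t}$.

A simple cycle is \EMPH{isometric} if it contains a shortest path between any two of its vertices. A closed walk of length $t$ outside $\cZ_{<t}$ is an isometric simple cycle, since a repeated vertex or a shortcut would split it into two shorter closed walks. Given a shortest path tree rooted at $s$, the \EMPH{Horton walk} of an edge $uv$ follows the tree from $s$ to $u$, crosses $uv$, and follows the tree back to $s$. A simple cycle through $s$ is the sum of the Horton walks of its edges, and none of these is longer than the cycle~\cite{Horton}.

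The \EMPH{greedy basis} of a list of vectors consists of the entries that are not spanned by earlier entries. Its positions do not change if we add combinations of earlier entries to later ones. A family of closed walks is \EMPH{complete} if, for every $t$, its members of length at most $t$ span $\cZ_t$. The greedy basis of a complete family sorted by length is a minimum cycle basis.

We store all walks in one acyclic \EMPH{circuit}, in which each node is an edge or the concatenation of two earlier nodes. After empty nodes are suppressed, the edges of a stored walk can be listed in time proportional to their number.

\subsection{Subroutines}

Given $O(k)$ vectors in $\Z_2^k$, we can find their greedy basis, extend it to a basis of $\Z_2^k$, and invert that basis in $O(k^\omega)$ time~\cite{IMH}. For long sparse lists we use the next lemma. Storjohann and Yang~\cite{SY} prove a bound of this kind; we include a short proof that uses the sampling idea of Karger, Klein, and Tarjan~\cite{KKT}.

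\begin{lemma}
\label{lem:sparse}
The greedy basis of $M\le n^{O(1)}$ vectors in $\Z_2^k$ with $z$ ones in total can be found with high probability in $\Ot(M+z+k^\omega)$ time.
\end{lemma}
\begin{proof}
Sample each entry with probability $1/2$, and recursively find the greedy basis $b_1,\dots,b_r$ of the sample. Extend it to a basis, and let $S_1,\dots,S_k$ be the dual basis. Choose random bits $\alpha_i$ and compute all sums $y_j=\sum_{i>j}\alpha_iS_i$. A vector is orthogonal to $y_j$ always if it is spanned by $b_1,\dots,b_j$, and with probability $1/2$ otherwise. With $O(\log n)$ trials, we can therefore discard exactly the entries spanned by earlier sampled entries. If the sample is revealed in list order, each remaining entry increases its rank with probability $1/2$. Hence at most $2k$ entries remain in expectation. We process them by dense elimination in batches of $k$.
\end{proof}

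The following is the usual low-diameter decomposition into clusters of radius $\Delta/4$. We mark the edges between clusters and the edges heavier than $\Delta/2$.

\begin{lemma}[Bartal~\cite{Bartal}; Miller et al.~\cite{MPVX}]
\label{lem:mark}
Given a weighted graph and $\Delta>0$, we can in near-linear time \EMPH{mark} a random set of edges and find a spanning forest of the unmarked edges, with two properties. Each edge $e$ is marked with probability $O(w(e)\log n/\Delta)$. The fundamental cycle of each unmarked edge has weight at most $\Delta$.
\end{lemma}

A matrix is \EMPH{Monge} if $M_{ij}+M_{i'j'}\le M_{ij'}+M_{i'j}$ whenever $i<i'$ and $j<j'$. This property survives taking submatrices and adding constants to rows or columns. The \EMPH{size} of a matrix is its number of rows plus its number of columns. We also view a matrix as a weighted complete bipartite graph. We use three facts.
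\begin{itemize}
\item All row and column minima of a Monge matrix can be found in time linear in its size~\cite{SMAWK}.
\item Consequently, its minimum spanning tree can be found in time near-linear in its size. In each round of Bor\r{u}vka's algorithm, number the components. For each bit position, compute minima in the two submatrices whose rows and columns disagree in that bit.
\item In a union of nonnegative Monge matrices, a shortest path tree can be found in time near-linear in their total size, after preprocessing near-linear in their number of entries~\cite{FR}; see also~\cite[Lemma 5.4]{LL}. A single edge counts as a $1\times1$ matrix. We call this procedure \EMPH{FR-Dijkstra}.
\end{itemize}

\subsection{Decomposing $G$}
\label{sec:decomposing}

In a tree decomposition, an \EMPH{adhesion set} is the intersection of two adjacent bags. The \EMPH{torso} of a bag is its induced subgraph with each of its adhesion sets made into a clique. A graph is \EMPH{almost embedded} if, after the deletion of $O(1)$ \EMPH{apices}, it is the union of a base graph embedded in a surface of Euler genus $O(1)$ and $O(1)$ disjoint \EMPH{vortices}. Each vortex meets the base in vertices $v_1,\dots,v_r$ lying in this order around an otherwise empty disk, and these disks are disjoint. The vortex has a path decomposition $B_1,\dots,B_r$ of width $O(1)$ with $v_j\in B_j$. We use the following algorithmic form of the theorem of Robertson and Seymour~\cite{RS}.

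\begin{theorem}[Hajiaghayi and JafariRaviz~{\cite[Theorem 2.1]{HJ}}]
\label{thm:structure}
In $n^{1+o(1)}$ time, we can compute a tree decomposition of $G$ with adhesion sets of size $O(1)$, together with an almost embedding of every torso. The output has size $O(n)$.
\end{theorem}

Here a torso of bounded order consists entirely of apices. We root the decomposition and add to the apices of each torso its adhesion set with its parent.

It is convenient to put the rest of a torso in a normal form. Let $J$ be a connected simple graph whose vertices are partitioned into \EMPH{fibers} of size $O(1)$. Let $K$ be the multigraph obtained by identifying each fiber to one vertex and keeping all edges. A fiber with more than one vertex is \EMPH{thick}, as are its vertices. A path or cycle is \EMPH{thin} if it has no thick vertex, and thick otherwise. We call $J$ \EMPH{pinched} if
\begin{itemize}
\item $K$ has bounded degree and is cellularly embedded in a closed surface $\Sigma$ of bounded Euler genus, and
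\item there are $O(1)$ \EMPH{vortex faces} such that every thick vertex of $K$ is incident to one of them.
\end{itemize}

Take an almost embedded graph with edge multiplicities $O(1)$, and delete its apices. For each vortex bag $B_j$, make a fiber consisting of copies of its vertices. Join copies of the same vertex in consecutive bags by edges of weight zero, and join $v_j$ to its copy in $B_j$ in the same way. Place each vortex edge in one fiber containing its ends. Draw the fibers in order just inside the rim of the disk, so that they all touch its central region. Replace each base vertex by a path of weight zero with one vertex per incident edge, and subdivide parallel edges with edges of weight zero.

Each component of the result is pinched. Indeed, making its embedding cellular turns each central region into $O(1)$ faces, because the genus is bounded. The size has grown by a constant factor. The zero edges form a forest whose contraction restores the original graph, so the cycles and their weights are unchanged.

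Finally, we \EMPH{perturb} each pinched graph. We multiply its weights by a large polynomial in $n$ and add independent random positive integers from a much smaller polynomial range. Strict inequalities between the lengths of walks with $O(n)$ edges are preserved. A complete family of such walks for the perturbed weights is therefore complete for the original weights.

\section{Pieces and Signatures}
\label{sec:pieces}

Let $J$ be a pinched graph with $k$ vertices. For a set $X$ of vertices of $K$, let $N_X$ be the number of edges leaving $X$. We need a recursive decomposition into connected sets with few leaving edges. We obtain it from a spanning tree built along separators, an idea also used to bound spanning tree congestion~\cite{Kolman}.

\begin{lemma}
\label{lem:pieces}
In $\Ot(k)$ time, we can find a spanning tree $T$ of $K$ and a recursive bipartition of its vertices down to singletons, of depth $O(\log n)$, such that each set $X$ in the recursion induces a subtree $T[X]$ and $\sum_X N_X^2=\Ot(k)$.
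\end{lemma}
\begin{proof}
Since $K$ has bounded degree and genus, any vertex set $A$ can be split in linear time into two balanced parts by a set $E_A$ of $O(\sqrt{|A|})$ edges~\cite{Eppstein}. Do this recursively, so that $\sum_A|E_A|^2=\Ot(k)$. Build $T$ with Kruskal's algorithm, taking edges from deeper levels first. When an edge of $E_A$ is processed, no edge leaving $A$ has been processed. Hence the path in $T$ between its ends stays in $A$.

Now form the sets $X$ by recursively splitting $T$ at a centroid edge. Only $O(\log n)$ tree edges leave each $X$. If an edge of $E_A$ leaves $X$, then $A$ contains one of these tree edges, so only $O(\log^2n)$ sets $A$ contribute to $N_X$. Let $N_{X,A}$ be the contribution of $A$. By Cauchy--Schwarz, $N_X^2\le O(\log^2n)\sum_A N_{X,A}^2$. For fixed $A$, the numbers $N_{X,A}$ at any one depth sum to at most $2|E_A|$. The bound follows.
\end{proof}

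We call the sets $X$ \EMPH{pieces} and their recursion tree the \EMPH{hierarchy}. Let $n_X$ be $1$ plus the sum of $N_{X'}$ over all pieces $X'$ within distance two of $X$ in the hierarchy. Then
\begin{equation}
\label{eq:sum}
\sum_X n_X^2=\Ot(k)\qquad\text{and}\qquad \sum_X n_X^\omega\le\Bigl(\sum_X n_X^2\Bigr)^{\omega/2}=\Ot(k^{\omega/2}).
\end{equation}

A \EMPH{side} is a piece $X$ or its complement $\overline X$, and we set $n_{\overline X}=n_X$. Apart from the leaves and the empty side, each side is the disjoint union of two sides, its \EMPH{parts}. Specifically, if $X$ has children $X_1$ and $X_2$, then $X=X_1\cup X_2$ and $\overline{X_1}=\overline X\cup X_2$. The complement of a side is the disjoint union of $O(\log n)$ pieces, its \EMPH{poles}. The poles of $X$ are the siblings of $X$ and of its ancestors, and the only pole of $\overline X$ is $X$.

We now subdivide each edge of $J$ and $K$ at its midpoint; pieces still consist of original vertices. The \EMPH{terminals} of a side $Y$ are the midpoints of the $N_Y$ edges leaving it. Let $J_Y$ consist of the fibers in $Y$ and all half-edges incident to them. Each terminal has degree one in $J_Y$, and its \EMPH{outer} half-edge leads to a pole. The hierarchy does not depend on the weights. By the isolation lemma~\cite{MVV}, we may therefore assume that shortest paths are unique in $J$ and in every $J_Y$.

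For each piece $Z$, fix a face $f_Z$ incident to it. Starting in $f_Z$, walk once around the boundary of a small disk containing $T[Z]$. This \EMPH{tour} orders the edges leaving $Z$. An \EMPH{interval} is a set of terminals of a side that lead to the same pole and are consecutive in its tour.

We use the cycle signatures of Borradaile et al.~\cite{BCFN}, which extend the homology signatures of Erickson and Nayyeri~\cite{EN}. Take any spanning tree of $K$ and a rooted spanning tree of the dual graph that avoids it. Each of the $O(1)$ remaining edges closes a cycle with the dual tree. The \EMPH{homology signature} $[e]$ records which of these dual cycles contain $e$. For each face $f$, let $\rho_f(e)=1$ if $e$ lies on the dual tree path from $f$ to the root, and let $\rho_f(e)=0$ otherwise. Both maps vanish on the primal tree and extend linearly to edge sets. A \EMPH{boundary} is the set $\partial F$ of edges separating a set $F$ of faces from the other faces.

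\begin{lemma}[Borradaile et al.~{\cite[Section 3]{BCFN}}]
\label{lem:signature}
A cycle $\eta$ of $K$ is a boundary if and only if $[\eta]=0$. In that case, $\eta=\partial\{f:\rho_f(\eta)=1\}$.
\end{lemma}

Let $\cB_t\subseteq\cZ_t(J)$ be the span of the thin boundaries of weight at most $t$. Give each dual edge the weight of its primal edge as its capacity, except that edges at thick vertices receive a capacity larger than every threshold $t$ we use. A \EMPH{Gomory--Hu tree}~\cite{GH} of the dual is a tree on the faces. Deleting one of its edges $ff'$ splits the faces into a minimum $f,f'$-cut, whose value is the capacity of $ff'$. We compute these trees for all pinched graphs together in $n^{1+o(1)}$ time~\cite{AKL}.

\begin{lemma}
\label{lem:gh}
We have $\partial F\in\cB_t$ if and only if no Gomory--Hu edge of capacity greater than $t$ has exactly one end in $F$.
\end{lemma}
\begin{proof}
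A cut of value at most $t$ does not separate the ends of such an edge, and neither does a sum of such cuts. Conversely, $\partial F$ is the sum of the cuts defined by the Gomory--Hu edges with exactly one end in $F$.
\end{proof}

\section{Minimum Cycle Basis}
\label{sec:basis}

Our algorithm rests on two lemmas about a perturbed pinched graph $J$ with $k$ vertices. The first is proved in Section~\ref{sec:selecting}.

\begin{lemma}
\label{lem:candidates}
In $\Ot(k)$ time, we can compute a circuit storing a complete family of $\Ot(k)$ closed walks of $J$. Each is the concatenation of three simple paths.
\end{lemma}

The second, proved in Section~\ref{sec:encoding}, describes these walks in local coordinates. A \EMPH{symbol} is a new coordinate with a \EMPH{definition}, which is a sum of edges and previously defined symbols. Expanding definitions gives each sum of symbols and edges a \EMPH{value}, which is a set of edges.

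\begin{lemma}
\label{lem:encoding}
Given the Gomory--Hu tree, we can compute the following with high probability in $\Ot(k^{\omega/2})$ time.
\begin{enumerate}
\item For each side $Y$, a set of $\Ot(N_Y)$ symbols. Their definitions use symbols of the parts of $Y$, or edges of $J_Y$ if $Y$ is a leaf.
\item A complete subfamily of the family of Lemma~\ref{lem:candidates}, with $\Ot(n_X)$ members assigned to each piece $X$.
\item For each member $\gamma$ assigned to $X$, a \EMPH{code} whose value lies in $\gamma+\cZ_{<|\gamma|}$. The code is a sum of symbols of $\overline X$ and of the children of $X$. If $X$ is a leaf, it may also use edges of $J_X$.
\end{enumerate}
\end{lemma}

Every simple cycle of an almost embedded graph either passes through an apex or comes from one of its pinched graphs. Thus the Horton walks rooted at the apices, together with complete families for the pinched graphs, form a complete family. By Lemma~\ref{lem:candidates}, we can compute one in near-linear time.

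\subsection{Reducing to the torsos}
\label{sec:torsos}

For each pair $u,v$ in a common adhesion set, add to $G$ a \EMPH{virtual edge} $uv$ whose weight is the distance $d(u,v)$ in $G$. Call the resulting multigraph $G^+$. From now on, a torso is the subgraph of $G^+$ induced by a bag.

\begin{lemma}
\label{lem:virtual}
In $\Ot(n)$ time, we can compute the weight of every virtual edge and store a corresponding shortest path of $G$ in the circuit.
\end{lemma}
\begin{proof}
First work from the leaves to the root. For each bag, we compute the distances between vertices of its parent adhesion set within the subgraph of $G$ induced by its subtree. This takes $O(1)$ runs of Dijkstra's algorithm on the bag, with the children's finite distances added as edges. We keep only the lightest of any parallel edges.

Now work from the root to the leaves. Once we add the true distances on its parent adhesion set, the graph on a bag has the same distances as $G$. We need these distances for the pairs in its children's adhesion sets. For each such pair $u,v$, add a \emph{probe} edge $uv$ of weight $L$, where $L$ exceeds the total weight of the other edges. The graph is still almost embedded, so we can compute a complete family in near-linear time. Some cycle through the probe $uv$ has weight $L+d(u,v)<2L$. By completeness, some member of at most this length uses the probe. That member consists of the probe and a shortest $u,v$-path. Members shorter than $2L$ use at most one probe, so one pass over the circuit finds all these paths.
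\end{proof}

\begin{lemma}
\label{lem:union}
A union of complete families of the torsos is complete for $G^+$.
\end{lemma}
\begin{proof}
Suppose a simple cycle lies in no bag. Then two of its vertices share no bag, so an adhesion set separates them. This set contains two nonconsecutive vertices $u,v$ of the cycle. The virtual edge $uv$ is no longer than either arc between them, so it splits the cycle into two cycles with fewer edges and no greater weight. The claim follows by induction.
\end{proof}

Let $\pi$ replace each virtual edge by its path. This map preserves lengths and fixes the cycles of $G$, so it turns a complete family for $G^+$ into one for $G$. We also need to convert a \emph{basis} of $G^+$ into one of $G$. For this purpose, we perturb the weights of $G$ itself at the very start, by amounts small enough that a minimum basis for the new weights is minimum for the old ones.

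\begin{lemma}
\label{lem:recover}
With high probability, the following holds. Take a minimum cycle basis of $G^+$, discard the cycles whose weight is twice the weight of some virtual edge, and apply $\pi$. The result is a minimum cycle basis of $G$.
\end{lemma}
\begin{proof}
Suppose $t$ is not twice a virtual weight. Every cycle containing a virtual edge $e$ has weight at least $2w(e)$. So for $\eta\in\cZ_t(G^+)$, the sum $\eta+\pi(\eta)$ is a sum of cycles $e+\pi(e)$ of weight less than $t$. Hence $\pi$ induces an isomorphism between the quotients $\cZ_t/\cZ_{<t}$ of $G^+$ and of $G$.

It remains to show that $\cZ_t(G)=\cZ_{<t}(G)$ whenever $t=2d(u,v)$. Otherwise, some Horton walk of length $t$ is a simple cycle. For its root $s$ and its edge $xy$,
\[
2d(u,v)=d_{G-xy}(s,x)+w(xy)+d_{G-xy}(y,s).
\]
Fix all weights except $w(xy)$. The right side has slope $1$, and the left side has at most two linear pieces, with slopes $2$ and $0$. At most two values of $w(xy)$ give equality. A union bound over $s$, $xy$, $u$, and $v$ finishes the proof.
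\end{proof}

\subsection{Running the greedy algorithm}
\label{sec:greedy}

Apply Lemma~\ref{lem:encoding} to every pinched graph of every torso. To read its edges as edges of $G^+$, we map one half of each torso edge to that edge and all other half-edges to zero. For each apex $s$ and vertex $v$ of a torso, introduce a symbol $p(s,v)$. We define $p(s,s)=0$ and $p(s,v)=p(s,u)+uv$, where $uv$ is the last edge of the path to $v$ in the torso's shortest path tree from $s$. The Horton walk of an edge $uv$ then has the exact code $p(s,u)+uv+p(s,v)$.

We form one list of vectors. It begins with the sum of each symbol and its definition. It continues with the codes of all the closed walks in order of length, with ties broken consistently with the perturbed lengths in each pinched graph. Modulo the initial vectors, each code equals its value. By completeness in its pinched graph, this value is the walk itself plus a combination of earlier walks. By Lemma~\ref{lem:union}, the codes in the greedy basis therefore identify a minimum cycle basis of $G^+$.

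Next, we arrange the list along a tree. For each torso, make a \emph{top node} whose bag is its set of apices and whose children are the roots of its hierarchies. The bag of a piece $X$ contains the apices and every vertex with a copy incident to an edge that leaves $X$ or a child of $X$. The bag of a leaf also contains every vertex with a copy in its fiber. Each edge of $J$ thus puts its ends in the bags along the path between their two leaves. It follows that we have a tree decomposition of the torso, with bags of size $O(n_X)$. Each adhesion set is a clique and so lies in some bag. We attach the top node of the corresponding child torso there, obtaining a tree decomposition of $G^+$.

A node \EMPH{owns} the following coordinates:
\begin{itemize}
\item the edges of $G^+$ with both ends in its bag;
\item the symbols $p(s,v)$ of its torso with $v$ in its bag;
\item if it is a piece $X$, the symbols of $X$, of its children, and of their complements.
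\end{itemize}
Subgraphs of torsos have bounded average degree, so a piece owns $\Ot(n_X)$ coordinates and a top node owns $O(1)$. The owners of any coordinate form a subtree. Every vector in our list is supported on the coordinates of a single node, and we assign it to such a node.

We process the nodes from the leaves upward. Call a coordinate of the current node \emph{private} if its parent does not own it; at the root, all coordinates are private. We collect the vectors assigned to the node or passed up by its children, in list order, and do the following.
\begin{enumerate}
\item Discard the vectors outside their greedy basis, using Lemma~\ref{lem:sparse}.
\item Project the rest onto the private coordinates, and \emph{accept} those in the greedy basis of the projections.
\item To each remaining vector, add the combination of earlier vectors accepted in step 2 that cancels its private coordinates. Pass the result to the parent.
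\end{enumerate}
Steps 1 and 3 do not change the greedy basis of the whole list. After step 3, the newly accepted vectors are the only remaining ones that use the private coordinates, and they are independent on those coordinates. They take part in no linear dependency, so they belong to the greedy basis and can be removed without affecting the rest of it.

A node with $c$ coordinates passes up at most $c$ vectors. By~\eqref{eq:sum}, the lists handled at all nodes have $\Ot(n)$ ones in total, and the elimination takes $\Ot(n^{\omega/2})$ time.

\section{Selecting Cycles}
\label{sec:selecting}

We now prove Lemma~\ref{lem:candidates}. A \EMPH{link} of a side $Y$ is the shortest path $P(a,b)$ in $J_Y$ between two distinct terminals, and $d_Y(a,b)$ is its length. We first describe the structure of the links, then compute them, and finally assemble them into cycles. If $J_Y$ is disconnected, we treat its components separately and form intervals from the terminals of one component. Signatures in this section are taken relative to $T$, extended by one half of each non-tree edge.

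\subsection{Shortest paths in pinched graphs}

Fix a side $Y$. Extend $P(a,b)$ by the outer half-edge at $b$. The \EMPH{type} of the link records the homology signature of this extended path and its bits $\rho_{f_Z}+\rho_{f_{Z'}}$ for all poles $Z,Z'$ of $Y$. Let $I$ be an interval not containing $a$.
\begin{itemize}
\item $I$ is a \EMPH{thin fan} of $a$ if the links from $a$ to $I$ are all thin and have the same type.
\item $I$ is a \EMPH{thick fan} of $a$ if these links are all thick and, whenever $b_1\le b\le b_2$ in $I$, the link $P(a,b)$ meets the fiber of the last thick vertex of $P(a,b_1)$ or of $P(a,b_2)$.
\end{itemize}
Subintervals of fans are fans. Closing off a region with the vortex bags where two paths leave a vortex is an idea we take from the path separators of Abraham and Gavoille~\cite{AG}.

\begin{lemma}
\label{lem:fans}
For each terminal $a$, the other terminals can be partitioned into $O(\log n)$ fans of $a$.
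\end{lemma}
\begin{proof}
We draw a graph $F$ on $\Sigma$. The thin links from $a$ form a tree $T_0$, which is the single vertex $a$ if there are none. The \emph{tail} of a thick link from $a$ is its suffix starting at its last thick vertex. Put a new vertex in each vortex face, and join each vertex of $K$ where a tail starts to the new vertex of one incident vortex face. The links from $a$ form a tree in $J$, so a thin vertex on them determines the preceding thick vertex, if any. Hence the tails and new edges form $O(1)$ trees, disjoint from each other and from $T_0$. Add the trees $T[Z]$ of the poles, for a total of $q=O(\log n)$ trees. Finally, add the outer half-edges of the $N$ terminals other than $a$. We call these \emph{connectors}; each joins a pole to a tree that is not a pole.

The Euler characteristics of the regions of $\Sigma\setminus F$ sum to $\chi(\Sigma)+N-q$. Only disks contribute positively, so at least $N-O(\log n)$ regions are disks. The boundary walk of each disk traverses a positive even number of connectors, and there are $2N$ traversals in all. Thus at least $N-O(\log n)$ disks have exactly two. Call these disks \emph{bigons}. Each occupies one of the $N$ gaps between cyclically consecutive connectors at a pole.

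A bigon bordering $T_0$ has its boundary in $K$, so its closure is a union of faces. Each face $f_Z$ lies in at most one such bigon. Break the tours at their starting points, at $a$, at the gaps not in bigons, and at the gaps whose bigon borders $T_0$ and contains $f_Z$ for some pole $Z$. This leaves $O(\log n)$ intervals. The terminals of each lie in a single tree.

If that tree is $T_0$, then two consecutive extended links, together with a path in the pole, sum to the boundary of a set of faces containing no $f_Z$. Signatures vanish on $T$, so the links have the same type by Lemma~\ref{lem:signature}. The interval is a thin fan.

Otherwise, take $b_1<b<b_2$ in the interval, and consider the closure of the union of the bigons between $b_1$ and $b_2$. It contains $b$ in its interior and does not contain $a$. Its frontier lies in the tails to $b_1$ and $b_2$, new edges, connectors, and a pole. The image of $P(a,b)$ in $K$ must therefore meet one of these two tails. If it meets a tail at its start, it meets the required fiber. If it meets a tail at a thin vertex, then by uniqueness of shortest paths it also contains the start of that tail. The interval is a thick fan.
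\end{proof}

\begin{lemma}
\label{lem:monge}
Suppose the interval $B$ is a thin fan of every terminal in a set $A$.
\begin{enumerate}
\item For $a,a'\in A$ and $b,b'\in B$, either $P(a,b)$ meets $P(a',b')$, or $P(a,b')$ meets $P(a',b)$.
\item Let $b_-$ and $b_+$ be the ends of $B$. If $A$ is sorted by $d_Y(a,b_-)-d_Y(a,b_+)$, then $d_Y$ is Monge on $A\times B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $b<b'$ in $B$. Let $\Gamma_a$ be the cycle of $K$ obtained by closing the path $P(a,b)+P(a,b')$ through the pole. Since the types agree, $\Gamma_a$ bounds a set $R_a$ of faces that contains $f_Z$ for no pole $Z$. The tour of the pole of $B$ crosses $\Gamma_a$ only at the edges of $b$ and $b'$, and the other poles are disjoint from $\Gamma_a$. Hence the terminals strictly between $b$ and $b'$ are inside $R_a$, while all terminals of $A$ are outside.

Suppose neither pair in (1) meets. By uniqueness of shortest paths, $\Gamma_a\cup\Gamma_{a'}$ then consists of three internally disjoint paths with common ends. One passes through the pole, one through the vertex where the two links from $a$ diverge, and one through the vertex where the two links from $a'$ diverge. The interior of the third is connected to $a'$ while avoiding $\Gamma_a$, so it lies outside $R_a$. Similarly, the interior of the second lies outside $R_{a'}$. The cycle $\partial(R_a\cap R_{a'})$ is therefore contained in the first path, and so it is empty. But $R_a\cap R_{a'}$ contains the face following $b$ in the tour and omits $f_Z$, a contradiction.

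For (2), let $\phi(x)=d_Y(a,x)-d_Y(a',x)$, and let $b<x<b'$. The link $P(a',x)$ must enter $R_a$, so it meets $P(a,b)$ or $P(a,b')$. The meeting vertex is thin, so the paths meet in $J$. Exchanging their suffixes gives $\phi(x)\le\max\{\phi(b),\phi(b')\}$. Symmetrically, $\phi(x)\ge\min\{\phi(b),\phi(b')\}$. Thus $\phi$ is monotone on $B$. If $a$ precedes $a'$, then $\phi(b_-)\le\phi(b_+)$, so $\phi$ is nondecreasing. This is the Monge inequality.
\end{proof}

\subsection{Representing the links}

Build a balanced binary tree over the terminals at each pole, and call the intervals at its nodes \emph{dyadic}. Every interval is a union of $O(\log n)$ dyadic intervals.

For each terminal $a$, split its $O(\log n)$ maximal thin fans into dyadic intervals. For each dyadic $B$, let $A$ be the set of terminals that use $B$. We call $A\times B$ a \EMPH{block}. The blocks cover all thin links, satisfy Lemma~\ref{lem:monge}, and have total size $\Ot(N_Y)$.

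For the thick links, let $U(a)$ be the union of the fibers of the \emph{first} thick vertices of the links from $a$. The members of these sets are the \EMPH{hubs} of $Y$. By Lemma~\ref{lem:fans}, some set of $O(\log n)$ thick vertices meets all thick links from $a$. Any thick vertex on such a link determines its first thick vertex, so $|U(a)|=O(\log n)$.

For a dyadic interval $I$ with ends $b_1,b_2$, let $U(I)=U(b_1)\cup U(b_2)$. Say that $I$ is \emph{covered} for $a$ if every link from $a$ to $I$ meets $U(I)$. The last thick vertex of $P(a,b)$ lies in $U(b)$, so every dyadic thick fan of $a$ is covered. The thick links from $a$ therefore fall into $O(\log^2n)$ maximal covered intervals.

We now choose shortest paths in $J_Y$ between terminals and hubs, called \EMPH{spokes}. Join $a$ to each reachable hub in $U(I)$ whenever $I$ is a maximal covered interval for $a$, and also whenever $I$ is a dyadic interval containing $a$. There are $\Ot(N_Y)$ spokes, and every thick link is the concatenation of two of them. The blocks and spokes together have size $\Ot(N_Y)$ and preserve all distances between terminals in $J_Y$.

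\begin{lemma}
\label{lem:links}
The links, blocks, and spokes of all sides can be computed in $\Ot(k)$ time.
\end{lemma}
\begin{proof}
For each side, we store shortest paths from every terminal and every hub to every terminal. We process the pieces bottom-up and then their complements top-down. Leaves have constant size. Let $Y$ have parts $Y_1$ and $Y_2$.

Run FR-Dijkstra from each terminal of $Y$ on the blocks and spokes of the parts. This expresses each link of $Y$ as a concatenation of links of the parts, using $\Ot(n_Y^2)$ time and circuit nodes in all. With each path, we keep its first and last edges, its first and last thick vertices, and its homology signature. If $Y$ is a piece, we also keep $\rho_{f_Z}$ for each of its poles, which are poles of both parts as well. If $Y$ is a complement, it has one pole and needs no such bits. These data determine the types, the blocks, and the hubs.

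The first thick vertex of a link of $Y$ is the first thick vertex of a link of a part. Hence every hub of $Y$ is a hub of some part $Y_i$, and we know its distances to the terminals of $Y_i$. One more run of FR-Dijkstra, starting from these distances, gives its shortest paths in $J_Y$. A hub $u$ lies on $P(a,b)$ exactly when $d_Y(a,u)+d_Y(u,b)=d_Y(a,b)$, so we can find the covered intervals and the spokes directly. The side takes $\Ot(n_Y^2)$ time, and~\eqref{eq:sum} gives the total.
\end{proof}

\subsection{Selecting triangles}

Let $X$ be a piece with children $X_1,X_2$. Its \EMPH{frame} is the multigraph whose vertices are the terminals of $X_1$, $X_2$, and $\overline X$, and whose edges are their links. The frame of a leaf $X$ consists of $J_X$ and the links of $\overline X$; there we also refer to the edges of $J_X$ as links. Distances in a frame equal distances in $J$. With FR-Dijkstra, we compute the shortest paths $\sigma(s,a)$ between all frame vertices in $\Ot(n_X^2)$ time.

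For a frame vertex $s$ and a link $P$ from $a$ to $b$, the \EMPH{triangle} $\tau(s,P)$ is the closed walk $\sigma(s,a)\cdot P\cdot\sigma(b,s)$. It is \EMPH{proper} if each of these three paths has less than half its length and it does not immediately retrace an edge at $s$, $a$, or $b$.

\begin{lemma}
\label{lem:triangle}
Every isometric cycle $\gamma$ is a proper triangle $\tau(s,P)$ of some frame, with $|P|\le|\gamma|/3$.
\end{lemma}
\begin{proof}
Let $t=|\gamma|$, and view $\gamma$ as a circle of circumference $t$. Since shortest paths are unique, no two of its vertices are antipodal. Say that $X$ \emph{holds} $\gamma$ if $\gamma$ has an edge in $J_X$ and every subpath of $\gamma$ in $J_{\overline X}$ is shorter than $t/2$. The root holds $\gamma$. Choose a piece $X$ that holds $\gamma$ while none of its children does. Then every subpath of $\gamma$ within a child is also shorter than $t/2$. If $X$ is a leaf, each half-edge of $\gamma$ is shorter than $t/2$. In either case, the frame vertices cut $\gamma$ into arcs shorter than $t/2$. These arcs are shortest paths, and hence links.

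Take the longest arc. The antipodes of its two ends lie in the interiors of other arcs. These two arcs are distinct, since a single arc containing both points would be longer still. The shorter of the two, $P$, has length at most $t/3$ and contains the antipode of a frame vertex $s$. The two subpaths of $\gamma$ from $s$ to the ends of $P$ are shorter than $t/2$, so they are shortest paths.
\end{proof}

A frame has $O(n_X^3)$ triangles. For each $s$, we must choose only $\Ot(n_X)$ links. We use the bound $|P|\le|\gamma|/3$ through the following lemma.

\begin{lemma}
\label{lem:patches}
Given a block and $\Delta>0$, we can find submatrices, called \EMPH{patches}, that cover all entries at most $0.37\Delta$, such that the links around any cycle of a patch sum to an element of $\cZ_\Delta$. The running time and the total size of the patches are near-linear in the size of the block.
\end{lemma}
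\begin{proof}
The \emph{excess} of a Monge matrix is the sum of its top-right and bottom-left entries minus the sum of its other two corner entries. It equals the sum of the nonnegative excesses of its contiguous $2\times2$ submatrices.

Process the block recursively as a quadtree. Discard a cell if it has no entry at most $0.37\Delta$. Otherwise, keep it if its excess is at most $0.01\Delta$, and split it into four if not. The cells at depth $j$ lie in a $2^j\times2^j$ grid. Consider the split cells on one antidiagonal, and choose an entry at most $0.37\Delta$ in each of the two extreme ones. These entries are the top-right and bottom-left corners of a submatrix of excess at most $0.74\Delta$ that contains all the intermediate cells. So each antidiagonal has at most $76$ split cells. Hence the cells visited at each depth have total size linear in the size of the block.

Let $(a_0,b_0)$ be a minimum entry of a kept cell. Put $x_a=d_Y(a,b_0)$ and $y_b=d_Y(a_0,b)-d_Y(a_0,b_0)$. Both are nonnegative, and $|d_Y(a,b)-x_a-y_b|\le0.01\Delta$. For $i=0,\dots,38$, make a patch from the rows with $x_a\le(i+1)\Delta/100$ and the columns with $y_b\le(38-i)\Delta/100$. These patches cover the required entries, and all their entries are at most $0.4\Delta$.

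Every cycle of a complete bipartite graph is a sum of $4$-cycles. Consider one on $a,a',b,b'$. By Lemma~\ref{lem:monge}, we may name its vertices so that $P(a,b')$ meets $P(a',b)$. Exchanging suffixes gives an $a,b$-walk and an $a',b'$-walk in $J_Y$ of total length at most $d_Y(a,b)+d_Y(a',b')+0.01\Delta$. Each therefore has length at most $0.41\Delta$. Closing them with $P(a,b)$ and $P(a',b')$ writes the sum of the four links as the sum of two closed walks of length at most $0.81\Delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:candidates}]
For a leaf, list all $O(1)$ triangles. For each other frame, compute the patches of its blocks for each of the $O(\log n)$ powers $\Delta$ of $1.1$ up to the total weight. Then, for each frame vertex $s$, list the following triangles.
\begin{itemize}
\item In each patch, weight every link $P$ by $|\tau(s,P)|$. This matrix is Monge. Compute a minimum spanning tree, and list $\tau(s,P)$ for each of its links.
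\item For each hub $u$ of one of the three sides $Y$, find the spoke $(a,u)$ minimizing $|\sigma(s,a)|+d_Y(a,u)$. For every other spoke $(b,u)$, list $\tau(s,P(a,b))$.
\end{itemize}
Keep only the proper triangles. Each frame takes $\Ot(n_X^2)$ time and contributes $\Ot(n_X^2)$ triangles.

We prove completeness by induction on $t$. It suffices to write each isometric cycle $\gamma$ of weight $t$ as a sum of kept triangles of length at most $t$ and an element of $\cZ_{<t}$. Let $\gamma=\tau(s,P)$ as in Lemma~\ref{lem:triangle}. If the frame belongs to a leaf, then $\gamma$ is listed.

Suppose $P$ is thick and consists of spokes $(a,u)$ and $(b,u)$. The shortest $s,u$-path lies in $\gamma$, say through $a$, so the spoke $(a,u)$ attains the minimum. Any minimizing spoke starts at the last terminal of $Y$ on this unique shortest path, which is $a$. So $\gamma$ is listed.

Suppose $P$ is thin, and choose $\Delta$ with $\Delta<t\le1.1\Delta$. Then $|P|\le0.37\Delta$, so $P$ lies in a patch. Let $P_1,\dots,P_r$ be the path between its ends in the minimum spanning tree. Each $\tau(s,P_i)$ has length at most $t$. The paths from $s$ cancel in pairs, so
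\[
\gamma+\sum_i\tau(s,P_i)=P+\sum_iP_i\in\cZ_\Delta\subseteq\cZ_{<t}.
\]
It remains to check that an improper $\tau(s,P_i)$ of length $t$ lies in $\cZ_{<t}$. This is clear if it retraces an edge. Otherwise, since $|P_i|\le0.4\Delta<t/2$, one of its two shortest paths has length at least $t/2$. The rest of the triangle is then the same shortest path, and the triangle sums to zero.
\end{proof}

\section{Encoding Cycles}
\label{sec:encoding}

Every link $P$ in a proper triangle $\gamma$ satisfies $2|P|<|\gamma|$. We may therefore change $P$ by an element of $\cZ_{2|P|}$ without affecting the greedy algorithm. We use this freedom to prove Lemma~\ref{lem:encoding}.

\subsection{Choosing generators}

Fix a power of two $\Delta$. Call a link \EMPH{short} if it is thin and has length at most $\Delta$, and let $t(P)=\max\{\Delta,2|P|\}$. Sort the short links of a side $Y$ by length, breaking ties in a fixed way. A short link $P$ is a \EMPH{generator} if it is not the sum of earlier short links and an element of $\cB_{t(P)}$. By induction, every short link $P$ is the sum of generators no longer than $P$ and an element of $\cB_{t(P)}$.

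\begin{lemma}
\label{lem:few}
A side $Y$ has $O(N_Y)$ generators.
\end{lemma}
\begin{proof}
Delete the thick vertices from $J_Y$, and grow a shortest path forest from all terminals at once. For an edge $e=uv$ reached by the forest, let $Q_e$ be the walk from the root of $u$ to $u$, across $e$, and on to the root of $v$. For every thin link $P$, we have $P=\sum_{e\in P}Q_e$, and $|Q_e|\le|P|$ for each $e\in P$.

Group the walks $Q_e$ by their unordered pair of roots and their homology signature. Contracting the forest gives a graph of bounded genus on $N_Y$ vertices, so $O(N_Y)$ pairs occur. There are $O(1)$ signatures, and hence $O(N_Y)$ groups. By Lemma~\ref{lem:signature}, two walks in the same group sum to a thin boundary.

Map each short link $P$ to the vector recording the parity of the number of its walks $Q_e$ in each group. Suppose this vector is a sum of the vectors of earlier links. Then the walks of $P$ and of those links can be paired within groups, and each pair sums to a thin boundary of weight at most $2|P|$. So $P$ is not a generator. The vectors of the generators are therefore independent.
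\end{proof}

\subsection{Sketching the links}

Writing every link in terms of generators would take $N_Y^3$ bits. Instead, we factor this table as a sparse matrix followed by a small dense one.

\begin{lemma}
\label{lem:short-sketch}
In $\Ot(k^{\omega/2})$ time, we can compute for every side $Y$ its generators, a matrix $D$ with $\Ot(n_Y)$ columns, and a \EMPH{sketch} vector $\sk(P)$ for each short link. Each sketch has $O(\log n)$ ones in expectation. The product $D\sk(P)$ indicates a set of generators no longer than $P$ whose sum lies in $P+\cB_{t(P)}$.
\end{lemma}
\begin{proof}
\emph{Shortening the signatures.} Apply Lemma~\ref{lem:mark} with parameter $\Delta/2$ to the thin edges of $K$. Extend its forest to a spanning tree, and take signatures relative to this tree. Number the faces in preorder of the dual tree. For each edge $e$, the function $f\mapsto\rho_f(e)$ is then the indicator of a range of consecutive faces.

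For each homology signature that occurs on an unmarked thin edge, fix one such edge as its representative. For a thin edge $e$, put $\hat\rho(e)=\rho(e)$ if $e$ is marked. Otherwise, put $\hat\rho(e)=\rho(e')$, where $e'$ is the representative of $[e]$. The fundamental cycles of $e$ and $e'$ sum to an element of $\cB_\Delta$. By Lemmas~\ref{lem:signature} and~\ref{lem:gh},
\begin{equation}
\label{eq:rho}
\hat\rho_f+\hat\rho_{f'}=\rho_f+\rho_{f'}\quad\text{for every Gomory--Hu edge $ff'$ of capacity greater than $\Delta$.}
\end{equation}
A thin path $P$ of length at most $\Delta$ has $O(\log n)$ marked edges in expectation, and there are $O(1)$ representatives. So $\hat\rho(P)$, as a function on the ordered faces, has $O(\log n)$ \emph{breakpoints} where its value changes, in expectation. We compute the breakpoints and homology signatures of all such paths in the circuit in $\Ot(k)$ time.

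\emph{Testing membership in $\cB_t$.} We process each side $Y$ after its parts. Let $\Gamma$ be the set of generators of its parts, or the set of all its short links if $Y$ is a leaf. By Lemma~\ref{lem:few}, $|\Gamma|=O(n_Y)$. A short link $P$ of a non-leaf side is a concatenation of short links of the parts. In either case, $P\in\langle\Gamma\rangle+\cB_{t(P)}$, where $\langle\Gamma\rangle$ is the span of $\Gamma$.

The set $\Gamma$ does not depend on the marking. With probability at least $1/2$, its paths have $O(n_Y\log n)$ breakpoints in total. We prepare $O(\log n)$ independent markings in advance, and use for $Y$ the first one with this property. This conditioning at most doubles the expected number of breakpoints of any link.

The breakpoints of $\Gamma$ divide the faces into $\Ot(n_Y)$ ranges. For each pair of ranges, find the Gomory--Hu edge of largest capacity between them. This is a two-dimensional range maximum query, which a range tree built once answers in $\Ot(1)$ time. Let $R$ be a maximum spanning forest of the resulting graph on the ranges, using only edges of capacity greater than $\Delta$.

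For a sum $z$ of thin paths between terminals of $Y$ or its parts, let $\delta(z)$ list the terminals of odd degree in $z$, the signature $[z]$, and the bits $\hat\rho_f(z)+\hat\rho_{f'}(z)$ for $ff'\in R$. We claim that, for $t\ge\Delta$ and $z\in\langle\Gamma\rangle+\cB_t$,
\begin{equation}
\label{eq:test}
z\in\cB_t\iff\delta(z)\text{ is supported on edges of $R$ of capacity at most $t$.}
\end{equation}
The forward direction follows from Lemma~\ref{lem:gh} and~\eqref{eq:rho}. For the converse, we may therefore assume $z\in\langle\Gamma\rangle$. Then $z$ is a boundary, and $\hat\rho(z)$ is constant on each range. The ends of any Gomory--Hu edge of capacity greater than $t$ lie in ranges that are equal or are connected by edges of $R$ of capacity greater than $t$. So $\hat\rho(z)$ agrees at these two ends, and $z\in\cB_t$ by~\eqref{eq:rho} and Lemma~\ref{lem:gh}.

\emph{Finding the generators.} Sort the ends of the edges of $R$. Let $\sk(P)$ list the ends of $P$, its homology signature, and the positions where $\hat\rho(P)$ changes along this sorted list. This vector has dimension $\Ot(n_Y)$ and the claimed sparsity, and $\delta(P)$ is a linear function of it.

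Make a list containing $\delta(P)$ at time $t(P)$ for each short link, in their fixed order, and the unit vector of each edge of $R$ at the time given by its capacity. Unit vectors go first in ties. By~\eqref{eq:test}, the links in the greedy basis of this list are exactly the generators. To compute that basis, first discard the links outside the greedy basis of the sketches, using Lemma~\ref{lem:sparse}. Only $\Ot(n_Y)$ vectors remain, and dense elimination finishes the computation.

Extend the greedy basis to a basis and invert it. Let $D$ map a sketch to $\delta$, express the result in this basis, and keep the coefficients of the generators. The expression for $\delta(P)$ uses only entries no later than $P$, so~\eqref{eq:test} gives the stated property. The side takes $\Ot(n_Y^\omega)$ time.
\end{proof}

\begin{lemma}
\label{lem:sketch}
With high probability, in $\Ot(k^{\omega/2})$ time, we can compute for every side $Y$ a set $\Gamma_Y$ of $\Ot(N_Y)$ links, a matrix $D_Y$ with $\Ot(n_Y)$ columns, and a sketch with $O(\log n)$ ones for every link. The product $D_Y\sk(P)$ indicates members of $\Gamma_Y$ no longer than $P$ whose sum lies in $P+\cZ_{2|P|}$.
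\end{lemma}
\begin{proof}
Run Lemma~\ref{lem:short-sketch} independently $O(\log n)$ times for each power of two $\Delta$, giving each run its own sketch coordinates. For a thin link $P$, use the sparsest sketch among the runs with $\Delta/2<|P|\le\Delta$. In these runs, $t(P)=2|P|$.

For the thick links, form a graph whose vertices are the spokes, with each thick link as an edge between its two spokes. Compute a minimum spanning forest by link length. Each thick link is exactly the sum of the links on its forest path, and none of these is longer. Its sketch indicates its two spokes, and $D_Y$ maps each spoke to its forest path to a fixed root of its component. Let $\Gamma_Y$ consist of the forest links and the generators for all $\Delta$.
\end{proof}

\subsection{Pruning the triangles}

\begin{proof}[Proof of Lemma~\ref{lem:encoding}]
Make a symbol for each $P\in\Gamma_Y$. If $Y$ is a leaf, its definition is the edge set of $P$. Otherwise, write $P$ as a concatenation of links of the parts, sum their sketches, and apply the matrices of the parts to obtain the definition. By Lemma~\ref{lem:sketch} and induction, the value of the symbol lies in $P+\cZ_{2|P|}$.

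Define the code of a proper triangle $\gamma$ in the same way from its links in the frame. In the frame of a leaf $X$, the edges of $J_X$ stand for themselves. Every link of $\gamma$ is shorter than $|\gamma|/2$, so the value of the code lies in $\gamma+\cZ_{<|\gamma|}$. A link or triangle consists of $O(n_X)$ smaller links. Any $\Ot(n_X)$ definitions or codes at $X$ can therefore be computed in $\Ot(n_X^\omega)$ time.

It remains to reduce the number of triangles at each non-leaf $X$ to $\Ot(n_X)$. For each power of two $\Delta$, apply Lemma~\ref{lem:mark} with parameter $\Delta$ to the frame. For a kept triangle $\gamma$ with $\Delta<|\gamma|\le2\Delta$, let $u(\gamma)$ be the sum of the sketches of its \emph{marked} links, using separate coordinates for the three sides. This vector has $\Ot(1)$ ones in expectation. We compute all these vectors in $\Ot(n_X^2)$ time by storing partial sums along the shortest path trees of the frame, out to distance $\Delta$. Sort the triangles by length, and retain those whose vectors form the greedy basis. By Lemma~\ref{lem:sparse}, this takes $\Ot(n_X^\omega)$ time, and it retains $\Ot(n_X)$ triangles.

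Suppose $\gamma$ is dropped. Then $u(\gamma)+\sum_iu(\gamma_i)=0$ for some retained triangles $\gamma_i$ no longer than $\gamma$. Consider the links of $\gamma+\sum_i\gamma_i$. The sketches of the marked links sum to zero, so by Lemma~\ref{lem:sketch} the marked links sum to an element of $\cZ_{<|\gamma|}$. In particular, their endpoints cancel. The unmarked links therefore form a cycle of the frame. This cycle is a sum of fundamental cycles of unmarked links, so it lies in $\cZ_\Delta$. We conclude that $\gamma+\sum_i\gamma_i\in\cZ_{<|\gamma|}$. By induction on length, the retained family is complete. The time bound follows from~\eqref{eq:sum}.
\end{proof}

Both lemmas used in Section~\ref{sec:basis} are now proved, and we have our main result.

\begin{theorem}
\label{thm:main}
Fix a graph $H$ and $\varepsilon>0$. Let $G$ be an $H$-minor-free graph with $n$ vertices and polynomially bounded positive integer edge weights. With high probability, we can compute a minimum cycle basis of $G$ in $O(n^{\omega/2+\varepsilon})$ time. The output has size $\Ot(n)$, gives the weight of every basis cycle, and allows the edges of any basis cycle to be listed in time proportional to their number.
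\end{theorem}

\section{Homology Basis}
\label{sec:homology}

Suppose $G$ is the $1$-skeleton of a simplicial complex, and let $\cB$ be the span of the boundaries of its $2$-simplices. There are $O(n)$ of these, because $G$ has bounded degeneracy. Each is a clique, so some node of the tree in Section~\ref{sec:greedy} owns its three edges. We insert their boundaries into our list just before the codes. The greedy basis then selects, for every $t$, a basis of $(\cZ_t+\cB)/(\cZ_{<t}+\cB)$ in $G^+$. The map $\pi$ fixes $\cB$, so the proof of Lemma~\ref{lem:recover} applies to these quotients as well.

\begin{theorem}
\label{thm:homology}
If the $1$-skeleton of a simplicial complex satisfies the hypotheses of Theorem~\ref{thm:main}, then with high probability we can compute a minimum homology basis, in the same representation, in $O(n^{\omega/2+\varepsilon})$ time.
\end{theorem}

When the homology classes are given by short labels on the edges, the algebraic phase is unnecessary. Lemmas~\ref{lem:candidates}, \ref{lem:virtual}, and~\ref{lem:union} give a complete family for $G$ in a circuit of size $\Ot(n)$. We sum the labels through the circuit, sort the walks by length, and apply Lemma~\ref{lem:sparse} to their labels.

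\begin{theorem}
\label{thm:labels}
Let $G$ be as in Theorem~\ref{thm:main}, with edges labeled by vectors in $\Z_2^\beta$. With high probability, we can find a minimum weight set of cycles whose labels span the labels of all cycles in $n^{1+o(1)}+\Ot(\beta n+\beta^\omega)$ time. In particular, a minimum weight odd cycle can be found in $n^{1+o(1)}$ time.
\end{theorem}

\section{Lower Bound}
\label{sec:lower}

Edelsbrunner and Parsa~\cite{EP} reduced matrix rank to computing the Betti numbers of a $2$-complex. We also encode a matrix by relations among cycles, but we must impose the relations through cycle lengths alone while excluding a fixed minor. We do so by attaching the rows and columns of a planar grid to different apices, which lets them carry independent variables through their crossings.

Let $A$ be a $k\times k$ matrix over $\Z_2$. Let $Q$ be the $k\times k$ grid on vertices $v_{ij}$, with every edge subdivided once. Add four vertices $o,c,r_0,r_1$, which we call apices. To \emph{tether} two vertices is to join them by a new path of length two. We obtain a graph $G_0$ by tethering
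\begin{itemize}
\item $o$ to the other three apices and to every vertex of $Q$;
\item $c$ to every $v_{ij}$ and to the midpoint of every edge $v_{ij}v_{i+1,j}$;
\item $r_0$ and $r_1$ to every $v_{ij}$, and $r_{j\bmod2}$ to the midpoint of every edge $v_{ij}v_{i,j+1}$.
\end{itemize}
A cycle in $Q$ has length at least $8$, and a cycle through two apices has length at least $6$. So the cycles of length at most $5$ are the \emph{pentagons}, each formed by an edge of $Q$ and two tethers to the same apex.

For an apex $s\ne o$ tethered to $v\in Q$, let $h(s,v)$ be the hexagon through $v$, $s$, and $o$. The hexagons and the pentagons at $o$ form a basis of the cycle space of $G_0$. The pentagon at $s$ on an edge $uv$ is the sum of $h(s,u)$, $h(s,v)$, and the pentagon at $o$ on $uv$. Hence the cycle space modulo $\cZ_5(G_0)$ has a basis consisting of the classes
\[
y_j=h(c,v_{1j})=\dots=h(c,v_{kj})\qquad\text{and}\qquad
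x_{ij}=h(r_{j\bmod2},v_{ij})=h(r_{j\bmod2},v_{i,j+1}).
\]
For $x_{ij}$, the index $j$ runs from $0$ to $k$, and at the two extremes we use whichever expression is defined. We want to impose the relations
\begin{equation}
\label{eq:relations}
x_{i0}=0,\qquad x_{i,j-1}+x_{ij}+A_{ij}y_j=0\quad(1\le j\le k),\qquad x_{ik}=0.
\end{equation}
Eliminating the $x_{ij}$ leaves $\sum_jA_{ij}y_j=0$ for each $i$, so the quotient by these relations has dimension $k-\rank A$.

The left side of each relation is represented by a closed walk $\gamma$ made of at most three hexagons through one vertex $v_{ij}$. Let $\ell\le18$ be its length. Add two new cycles of length $\ell$. Join the $p$th vertex of $\gamma$ to the $p$th vertex of the first cycle, join that vertex to the $p$th vertex of the second, and join the whole second cycle to a new vertex, the \emph{tip}. This \emph{cap} is a disk of squares and triangles with boundary $\gamma$. Let $G_A$ be $G_0$ with all the caps added.

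\begin{lemma}
\label{lem:rank}
The graph $G_A$ has $O(k^2)$ vertices and no $K_{76}$ minor. Every minimum cycle basis of $G_A$ has exactly $k-\rank A$ cycles of length greater than $5$.
\end{lemma}
\begin{proof}
Delete the four apices and the midpoints of the three tethers between them. What remains is the planar graph $Q$ with small graphs attached at single vertices. Each of these has at most $1+4+37+13+13=68$ vertices. So the remainder has no $K_{69}$ minor, and $G_A$ has no $K_{76}$ minor.

Let $S$ be the span of the squares and triangles of the caps. Every cycle of $G_A$ is the sum of a cycle of $G_0$ and an element of $S$. An element of $S$ lies in $G_0$ exactly when it uses all or none of the faces of each cap, that is, when it is a sum of the walks $\gamma$.

We claim that $\cZ_5(G_A)=\cZ_5(G_0)+S$. Each tip is at distance $3$ from $G_0$. A cycle of length at most $5$ through a tip therefore stays in the interior of its cap and lies in $S$. A cycle that avoids all tips projects along the cylinders of the caps to a closed walk in $G_0$. The projection is no longer than the cycle and differs from it by a sum of squares. This proves the claim.

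Consequently, the cycle space of $G_A$ modulo $\cZ_5(G_A)$ is the quotient defined by~\eqref{eq:relations}. Its dimension is $k-\rank A$, and it equals the number of cycles longer than $5$ in any minimum basis.
\end{proof}

\begin{theorem}
\label{thm:lower}
Suppose the cycle lengths of a minimum cycle basis of every unweighted $n$-vertex $K_{76}$-minor-free graph can be computed in $O(n^\alpha)$ time, where $\alpha\ge1$. Then the rank of every $k\times k$ matrix over $\Z_2$ can be computed in $O(k^{2\alpha})$ time. Thus the exponent in Theorem~\ref{thm:main} is optimal unless the exponent of matrix rank is smaller than that of matrix multiplication.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{AKL} A. Abboud, R. Kyng, J. Li, D. Panigrahi, M. Probst Gutenberg, T. Saranurak, W. Yuan, and W. Yuan. Deterministic almost-linear-time Gomory--Hu trees. arXiv:2507.20354, 2025.

\bibitem{AG} I. Abraham and C. Gavoille. Object location using path separators. In \emph{Proc. PODC}, 2006.

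\bibitem{SMAWK} A. Aggarwal, M. Klawe, S. Moran, P. Shor, and R. Wilber. Geometric applications of a matrix-searching algorithm. \emph{Algorithmica} 2, 1987.

\bibitem{AY} N. Alon and R. Yuster. Matrix sparsification and nested dissection over arbitrary fields. \emph{J. ACM} 60(4), 2013.

\bibitem{Amaldi} E. Amaldi, C. Iuliano, T. Jurkiewicz, K. Mehlhorn, and R. Rizzi. Breaking the $O(m^2n)$ barrier for minimum cycle bases. In \emph{Proc. ESA}, 2009.

\bibitem{Bartal} Y. Bartal. Probabilistic approximation of metric spaces and its algorithmic applications. In \emph{Proc. FOCS}, 1996.

\bibitem{BCFN} G. Borradaile, E. W. Chambers, K. Fox, and A. Nayyeri. Minimum cycle and homology bases of surface embedded graphs. arXiv:1607.05112, 2016.

\bibitem{BSW} G. Borradaile, P. Sankowski, and C. Wulff-Nilsen. Min $st$-cut oracle for planar graphs with near-linear preprocessing time. \emph{ACM Trans. Algorithms} 11(3), 2015.

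\bibitem{Busaryev} O. Busaryev, S. Cabello, C. Chen, T. K. Dey, and Y. Wang. Annotating simplices with a homology basis and its applications. In \emph{Proc. SWAT}, 2012.

\bibitem{dePina} J. C. de Pina. \emph{Applications of shortest path methods}. PhD thesis, University of Amsterdam, 1995.

\bibitem{DNR} A. Dhar, V. Natarajan, and A. Rathod. Fast algorithms for minimum homology basis. arXiv:2109.04567.

\bibitem{DRS} C. Doerr, G. Ramakrishna, and J. M. Schmidt. Computing minimum cycle bases in weighted partial 2-trees in linear time. arXiv:1303.0728, 2013.

\bibitem{DLSW} M. L. Do\u{g}an, V. Lysikov, K. Sakabe, and M. Walter. Tensor value and the 9/4 bound for matrix multiplication. arXiv:2611.09716, 2026.

\bibitem{EP} H. Edelsbrunner and S. Parsa. On the computational complexity of Betti numbers: reductions from matrix rank. In \emph{Proc. SODA}, 2014.

\bibitem{Eppstein} D. Eppstein. Dynamic generators of topologically embedded graphs. In \emph{Proc. SODA}, 2003.

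\bibitem{EN} J. Erickson and A. Nayyeri. Minimum cuts and shortest non-separating cycles via homology covers. In \emph{Proc. SODA}, 2011.

\bibitem{EW} J. Erickson and K. Whittlesey. Greedy optimal homotopy and homology generators. In \emph{Proc. SODA}, 2005.

\bibitem{FR} J. Fakcharoenphol and S. Rao. Planar graphs, negative weight edges, shortest paths, and near linear time. \emph{J. Comput. Syst. Sci.} 72(5), 2006.

\bibitem{GH} R. E. Gomory and T. C. Hu. Multi-terminal network flows. \emph{J. SIAM} 9(4), 1961.

\bibitem{HJ} M. Hajiaghayi and M. JafariRaviz. Graph minor decomposition in almost-linear time. arXiv:2612.02453, 2026.

\bibitem{HM} D. Hartvigsen and R. Mardon. The all-pairs min cut problem and the minimum cycle basis problem on planar graphs. \emph{SIAM J. Discrete Math.} 7(3), 1994.

\bibitem{Horton} J. D. Horton. A polynomial-time algorithm to find the shortest cycle basis of a graph. \emph{SIAM J. Comput.} 16(2), 1987.

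\bibitem{IMH} O. H. Ibarra, S. Moran, and R. Hui. A generalization of the fast LUP matrix decomposition algorithm and applications. \emph{J. Algorithms} 3(1), 1982.

\bibitem{KKT} D. R. Karger, P. N. Klein, and R. E. Tarjan. A randomized linear-time algorithm to find minimum spanning trees. \emph{J. ACM} 42(2), 1995.

\bibitem{Kolman} P. Kolman. Approximating spanning tree congestion on graphs with polylog degree. In \emph{Proc. IWOCA}, 2024.

\bibitem{LL} H.-C. Liang and H.-I. Lu. Minimum cuts and shortest cycles in directed planar graphs via noncrossing shortest paths. arXiv:1703.07964, 2017.

\bibitem{LRT} R. J. Lipton, D. J. Rose, and R. E. Tarjan. Generalized nested dissection. \emph{SIAM J. Numer. Anal.} 16(2), 1979.

\bibitem{MPVX} G. L. Miller, R. Peng, A. Vladu, and S. C. Xu. Improved parallel algorithms for spanners and hopsets. In \emph{Proc. SPAA}, 2015.

\bibitem{MVV} K. Mulmuley, U. V. Vazirani, and V. V. Vazirani. Matching is as easy as matrix inversion. \emph{Combinatorica} 7(1), 1987.

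\bibitem{OpenAI} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, 2026.

\bibitem{RS} N. Robertson and P. D. Seymour. Graph minors. XVI. Excluding a non-planar graph. \emph{J. Combin. Theory Ser. B} 89(1), 2003.

\bibitem{SY} A. Storjohann and S. Yang. A relaxed algorithm for online matrix inversion. In \emph{Proc. ISSAC}, 2015.

\end{thebibliography}

\end{document}
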